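\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\begin{document}
\title{Minimum Number of Vertices of $(d-2)$-Simplicial $2$-Simple Polytopes in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies convex $d$-polytopes in which every $(d-2)$-face is a simplex and every $(d-3)$-face lies in exactly three facets. The duals of hypersimplices are examples with $2d+2$ vertices, and Novik and Zheng have asked whether any example other than the simplex has fewer. The answer has been known only for $d=4$ and $d=5$. This paper proves that the minimum is $2d+2$ in every dimension $d>10^6$, and that in these dimensions it is attained only by the duals of hypersimplices. The analysis is carried out on the dual polytope. A third-moment inequality for its face numbers shows that it has a simplex face of dimension at least $0.35d$. A count of the facets around this face then shows that a polytope with at most $2d+2$ facets has the local structure of a hypersimplex at some edge. Finally, this structure is shown to propagate to all edges. The dimensions $6\le d\le 10^6$ remain open.
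\end{abstract}

\section{Introduction}

A convex $d$-polytope is \emph{$j$-simplicial} if all of its $j$-faces are simplices. It is \emph{$i$-simple} if each of its $(d-i-1)$-faces lies in exactly $i+1$ facets. Duality exchanges the two notions. A polytope other than the simplex can have both properties only if $i+j\le d$, and the extreme cases $i+j=d$ interpolate between simplicial polytopes ($i=1$) and simple polytopes ($j=1$). The intermediate classes are the subject of long-standing questions \cite[Exercise~9.7.7]{Grunbaum}, \cite[Problem~19.5.23]{KalaiHandbook}, and few of their members are known.

The first intermediate class consists of the $(d-2)$-simplicial $2$-simple $d$-polytopes. While a simplicial polytope other than the simplex may have just $d+2$ vertices, $2$-simplicity appears to force about twice as many. Novik and Zheng \cite[Question~1.1(1)]{NovikZheng} ask for the least number of vertices of a polytope in this class that is not a simplex. In particular, they ask whether it equals $2d+2$ or is smaller.

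This paper answers the question for all sufficiently large $d$, and it also determines all polytopes that attain the minimum.

The difficulty is best seen in the dual setting, where one counts facets. Each edge lies in $d-1$ triangles, and one would like to assign a new facet to the third vertex of each triangle. This gives $2d+2$ when the assigned facets exist and are distinct. However, several of these vertices can share the same facets, and a count at an arbitrary edge does not control the sharing. We therefore use a global argument to choose the edge.

\subsection{Related Work}

The first infinite family of $2$-simplicial $2$-simple $4$-polytopes is due to Eppstein, Kuperberg, and Ziegler \cite{EKZ}. Paffenholz and Ziegler \cite{PZ} construct infinitely many $(d-2)$-simplicial $2$-simple $d$-polytopes for each $d\ge4$, the smallest of which has $2d+2$ vertices. Further families are obtained by the merging operation of \cite{NovikZheng}.

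On the side of lower bounds, Paffenholz and Werner \cite{PW} show that the minimum is $9$ for $d=4$. Novik and Zheng \cite{NovikZheng} show that it is $12$ for $d=5$, and they leave all $d\ge6$ open. Their proof uses the linear relations among the face numbers in dimension five. Passing repeatedly to vertex figures extends their bound only to $d+7$.

Our local count is similar in spirit to the theorem of Blind and Blind \cite{Blind} that a $d$-polytope without triangular faces has at least $2d$ facets. Our global argument belongs to the averaging method of Nikulin \cite{Nikulin}, which Khovanskii \cite{Khovanskii} extended to polytopes that are simple in edges. The sweep by a linear function that we use is standard in this area. Such methods have been used to find unavoidable faces, e.g., in \cite{Kalai1990,DeLoera}. The last step of our proof resembles the recognition of Johnson graphs among locally grid graphs \cite{BB}.

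\subsection{Main Contributions}

The results of this paper are the following.
\begin{itemize}
\item For $d>10^6$, we prove that every $(d-2)$-simplicial $2$-simple $d$-polytope other than the simplex has at least $2d+2$ vertices. This bound is sharp.
\item In the same range, we prove that equality holds only for the duals of hypersimplices.
\item For $d>10^4$, we prove that the dual of every polytope in the class has a simplex face of dimension at least $0.35d$, regardless of the number of vertices. The constant cannot be raised above $1/2$.
\end{itemize}
We have not optimized the thresholds on $d$, and the proof does not cover small dimensions.

\subsection{Paper Organization and Notation}

Section~\ref{sec.model} passes to the dual setting and states the main theorem. Section~\ref{sec.local} develops the local tools. Section~\ref{sec.global} finds and analyzes a large simplex face. Section~\ref{sec.exact} gives the exact count. Section~\ref{sec.conclusion} concludes the paper, and the proofs are collected in the Appendix.

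We write $f_j$ for the number of $j$-faces of a polytope, $P/v$ for the vertex figure of $P$ at $v$, and $|\cdot|$ for cardinality. A simplex face is identified with its vertex set. The word \emph{facet} refers to a facet of $P$ unless another polytope is named. Table~\ref{tab.notation} lists the recurring symbols.

\begin{table}[h]
\centering
\caption{Recurring Symbols}
\label{tab.notation}
\begin{tabular}{|c|p{0.68\columnwidth}|}
\hline
Symbol & Meaning\\ \hline
$N$ & Number of facets of $P$\\
$n$ & $d-1$, the number of triangles at an edge\\
$k(v)$ & Number of facets containing $v$, minus $d$\\
$G(I)$ & Face spanned by the edge $uv$ and the apexes in $I$\\
$T_w$ & Facet containing $u$ and $v$ but not $w$\\
$U_w$ & Facet containing $u$ and $w$ but not $v$\\
$V_w$ & Facet containing $v$ and $w$ but not $u$\\
$\cY$ & Facets containing neither $u$ nor $v$\\
$\cY_w$ & Members of $\cY$ that contain $w$\\
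$H_f$ & Facet meeting a simplex face $\Sigma$ in $\Sigma\setminus\{f\}$\\
$\cX(f)$ & Facets meeting $\Sigma$ only in $f$\\ \hline
\end{tabular}
\end{table}

\section{Problem Formulation}
\label{sec.model}

We call a $d$-polytope $P$ \emph{admissible} if each of its $2$-faces is a triangle and each of its edges lies in exactly $n=d-1$ facets. Equivalently, its dual is $(d-2)$-simplicial and $2$-simple. The number of vertices of the dual is the number $N$ of facets of $P$.

The faces of an admissible polytope that contain a given edge form a Boolean lattice. Hence every vertex figure is a simple $n$-polytope, and every face of dimension at least two is again admissible.

The basic examples are the hypersimplices
\begin{equation}
\Delta_{d,r}=\Big\{x\in[0,1]^{d+1}:\ \sum_{i}x_i=r\Big\},\quad 2\le r\le d-1,
\end{equation}
where $r$ is an integer. Their $2d+2$ facets are given by $x_i=0$ and $x_i=1$. An edge has two free coordinates, so it lies in $d-1$ facets. A $2$-face has three free coordinates and is a triangle.

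\begin{theorem}\label{thm.main}
Let $d>10^6$, and let $P$ be an admissible $d$-polytope that is not a simplex. Then $N\ge 2d+2$. Equality holds if and only if $P$ is combinatorially equivalent to $\Delta_{d,r}$ for some $2\le r\le d-1$.
\end{theorem}

The proof is completed in Section~\ref{sec.exact}. Apart from textbook facts \cite{Grunbaum}, it uses three published results.
\begin{enumerate}
\item[(R1)] The $h$-vector of a simple polytope is symmetric and unimodal \cite{Stanley}. Here $h_j$ is the number of vertices with exactly $j$ lower neighbors under a generic linear function.
\item[(R2)] A $4$-polytope whose $2$-faces are all triangles satisfies $f_1\ge4f_0-10$ \cite{Kalai1987}.
\item[(R3)] A $2$-simplicial $2$-simple $4$-polytope other than the simplex has at least $9$ vertices \cite{PW}.
\end{enumerate}

From now on, $P$ is admissible. The \emph{excess} $k(v)$ of a vertex $v$ is the number of facets containing $v$, minus $d$. Thus $v$ is simple exactly when $k(v)=0$. For every edge $uv$, exactly $k(u)+1$ facets contain $u$ but not $v$.

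\section{Local Analysis via the Facets around an Edge}
\label{sec.local}

\subsection{Apexes and Cells}

Fix an edge $uv$. It lies in $n$ triangular faces, whose third vertices we call its \emph{apexes}. Each set $I$ of apexes spans, together with $u$ and $v$, a face $G(I)$ of dimension $|I|+1$ that contains no other apex. These are all the faces containing $uv$.

For an apex $w$, each edge of the triangle $uvw$ lies in exactly one facet that does not contain the triangle. We denote these facets by $T_w$, $U_w$, and $V_w$ for the edges $uv$, $uw$, and $vw$, respectively. Let $\cY$ be the set of facets that contain neither $u$ nor $v$, and let $\cY_w$ consist of those that contain $w$. Counting facets gives
\begin{equation}\label{eq.count}
|\cY_w|=k(w),\qquad |\cY|=N-n-2-k(u)-k(v).
\end{equation}
The facets that contain $w$ but not the edge $uv$ form the set $\cZ_w=\{U_w,V_w\}\cup\cY_w$.

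A \emph{cell} of $uv$ is a maximal set $C$ of apexes on which both $U_w$ and $V_w$ are constant. We denote the two values by $U_C$ and $V_C$. There are at most $(k(u)+1)(k(v)+1)$ cells.

\begin{lemma}\label{lem.edge}
Let $w\ne p$ be apexes of $uv$, and let $I$ be a nonempty set of apexes.
\begin{enumerate}
\item[(a)] $|\cZ_w\cap\cZ_p|$ equals $2$ if $w$ and $p$ are adjacent, and it equals $0$ otherwise.
\item[(b)] The vertex $u$ is simple in $G(I)$ if and only if $U_w$ is constant on $I$.
\item[(c)] The face $G(I)$ is a simplex if and only if $I$ is contained in a cell.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app.basic}.
\end{IEEEproof}

Thus the cells correspond to the maximal simplex faces containing $uv$. Moreover, if $P$ is not a simplex, then no two simple vertices are adjacent.

\begin{lemma}\label{lem.simplex}
Let $\Sigma$ be a simplex face of dimension at least two. For each $f\in\Sigma$, there is a unique facet $H_f$ that meets $\Sigma$ in $\Sigma\setminus\{f\}$. Every facet containing an edge of $\Sigma$ either contains $\Sigma$ or is one of the $H_f$. The set $\cX(f)$ of facets that meet $\Sigma$ only in $f$ has $k(f)$ elements. Consequently,
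\begin{equation}\label{eq.sumk}
\sum_{f\in\Sigma}k(f)\le N-d-1 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app.basic}.
\end{IEEEproof}

For a cell $C$ and $\Sigma=G(C)$, this gives $U_C=H_v$, $V_C=H_u$, and $\cY_w=\cX(w)$ for $w\in C$. In particular, the sets $\cY_w$ within one cell are pairwise disjoint. We use this fact repeatedly.

\begin{lemma}\label{lem.twocells}
Let $C$ be a cell, and let $p\notin C$ be an apex with $U_p=U_C$ or $V_p=V_C$. Then $\cY_p\cap\cY_w\ne\emptyset$ for every $w\in C$. In particular, $k(p)\ge|C|$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app.basic}.
\end{IEEEproof}

\subsection{Two Sources of Additional Facets}

Let $\Sigma$ be a simplex face of dimension at least two, let $v\in\Sigma$, and let $G$ be a face that has $\Sigma$ as a facet. For $f\in\Sigma\setminus\{v\}$, the edge $vf$ has exactly one apex $z_f$ that lies in $G$ but not in $\Sigma$. Each $F\in\cX(v)$ defines a \emph{class}
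\begin{equation}
K=\{f\in\Sigma\setminus\{v\}:\ z_f\in F\}.
\end{equation}

\begin{lemma}\label{lem.class}
Let $K$ be a class with $|K|\ge2$, and let $u\in K$. Then there is a facet $R$ that contains $z_u$ but not $v$ such that
\begin{equation}
k(y)\ge\frac{|K|-1}{k(z_u)+1}\quad\text{for every vertex }y\in\Sigma\cap R .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app.class}.
\end{IEEEproof}

Lemma~\ref{lem.class} limits the sharing of facets. If the class is large and $z_u$ has small excess, then some facet through $z_u$ avoids all vertices of $\Sigma$ that have small excess.

The next lemma shows that no vertex lies in almost all facets.

\begin{lemma}\label{lem.miss}
If $P$ is not a simplex and $d>7461$, then every vertex of $P$ lies outside at least six facets.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app.miss}.
\end{IEEEproof}

\section{Asymptotic Analysis via Face Numbers}
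\label{sec.global}

\subsection{Existence of a Large Simplex Face}

Inequality \eqref{eq.sumk} and Lemma~\ref{lem.class} are strongest when $\Sigma$ is large. The following theorem provides such a face without any assumption on $N$.

\begin{theorem}\label{thm.big}
If $n\ge10^4$, then some edge of $P$ has a cell with at least $0.35n$ apexes. In particular, $P$ has a simplex face of dimension at least $0.35d$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app.big}.
\end{IEEEproof}

The idea is to assign to each edge an index between $0$ and $n$ whose binomial moments are the face numbers. Since all $2$-faces are triangles, the mean index is $n/3$. On the other hand, the symmetrized distribution of the index is unimodal. These two facts force a large third moment, so $4$-faces have few edges on average, and many of them must be simplices.

The largest simplex faces of $\Delta_{d,r}$ have dimension $\max\{r,d+1-r\}$. Hence the constant $0.35$ cannot be replaced by any number above $1/2$.

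\subsection{Vertices of Excess One}

When $N\le2d+2$, inequality \eqref{eq.sumk} shows that the average excess on the face in Theorem~\ref{thm.big} is below three. With the help of Lemma~\ref{lem.class}, we can also find vertices of excess one.

\begin{proposition}\label{prop.five}
Let $n\ge10^6$. If $P$ is not a simplex and $N\le2d+2$, then some maximal simplex face has at least five vertices of excess one.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app.five}.
\end{IEEEproof}

\section{Exact Facet Count and the Extremal Polytopes}
\label{sec.exact}

We call an edge $uv$ \emph{regular} if $k(u)=k(v)=1$ and it has exactly two cells $C$ and $C'$, with $U_C\ne U_{C'}$ and $V_C\ne V_{C'}$. All edges of a hypersimplex are regular.

\begin{proposition}\label{prop.regular}
If $P$ is not a simplex and some maximal simplex face has at least five vertices of excess one, then $P$ has a regular edge.
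\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app.regular}.
\end{IEEEproof}

At a regular edge, the facets can be counted exactly.

\begin{proposition}\label{prop.exact}
Let $d>7461$ and $N\le2d+2$, and let $uv$ be a regular edge. Then $N=2d+2$. Moreover, each $\cY_w$ consists of a single facet $Y_w$, the map $w\mapsto Y_w$ is a bijection from the apexes onto $\cY$, and $G(\{w,p\})$ is an octahedron whenever $w$ and $p$ lie in different cells.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app.exact}.
\end{IEEEproof}

\begin{proposition}\label{prop.hyper}
Let $d>7461$ and $N\le2d+2$. If $P$ has a regular edge, then $P$ is combinatorially equivalent to $\Delta_{d,r}$ for some $2\le r\le d-1$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app.hyper}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm.main}]
Suppose that $N\le2d+2$. By Propositions~\ref{prop.five} and~\ref{prop.regular}, $P$ has a regular edge. By Propositions~\ref{prop.exact} and~\ref{prop.hyper}, $N=2d+2$ and $P$ is a combinatorial hypersimplex. The converse was checked in Section~\ref{sec.model}.
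\end{IEEEproof}

\section{Conclusion}
\label{sec.conclusion}

This paper shows that for $d>10^6$, a $(d-2)$-simplicial $2$-simple $d$-polytope other than the simplex has at least $2d+2$ vertices, and that only the duals of hypersimplices attain this number. The proof combines a moment inequality, which produces a simplex face of linear dimension in the dual, with a count of the facets around that face.

Several questions remain. We expect the bound $2d+2$ to hold for all $d\ge5$, but we have not proved it for $6\le d\le10^6$. The best constant in Theorem~\ref{thm.big} lies between $0.35$ and $1/2$. Finally, we have not determined the minimum number of vertices of $(d-i)$-simplicial $i$-simple polytopes for $i\ge3$, which is also asked for in \cite{NovikZheng}.

\appendix

\subsection{Proofs of Lemmas~\ref{lem.edge}--\ref{lem.twocells}}
\label{app.basic}

\emph{Lemma~\ref{lem.edge}.} (a) The face $G=G(\{w,p\})$ is a simplicial $3$-polytope. A facet in $\cZ_w\cap\cZ_p$ meets $G$ in a proper face containing $w$ and $p$, so these two vertices are adjacent. Conversely, an edge $wp$ lies in $d-1$ facets, of which $d-3$ contain $G$. The other two do not contain $uv$, because $u,v,w,p$ span $G$.

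(b) Suppose that $U_w=U$ for all $w\in I$. The cone of $G(I)$ at $u$ contains the simplicial cone generated by $v-u$ and $w-u$, $w\in I$. Each facet of this simplicial cone lies in the supporting hyperplane of $U$ or of some $T_w$ with $w\in I$, and none of these hyperplanes contains $G(I)$. Hence the two cones coincide. Conversely, if $u$ is simple in $G(I)$, then $u$ and $I$ span a facet of $G(I)$. It lies in a facet of $P$ that misses $v$, and this facet equals $U_w$ for all $w\in I$.

(c) If $I$ lies in a cell $C$, then each facet of the simplex with vertex set $\{u,v\}\cup I$ lies in $U_C$, in $V_C$, or in some $T_w$ with $w\in I$. Hence this simplex equals $G(I)$. The converse follows from (b), applied to $u$ and to $v$.

\emph{Lemma~\ref{lem.simplex}.} The face $\Sigma\setminus\{f\}$ contains an edge, so it lies in exactly one more facet than $\Sigma$ does. This facet is $H_f$. For an edge $uv$ of $\Sigma$, write $\Sigma=G(I)$. The facets containing $uv$ are the $T_w$. Such a facet contains $\Sigma$ if $w\notin I$, and it equals $H_w$ if $w\in I$. Therefore exactly $(d-\dim\Sigma)+(\dim\Sigma+1)=d+1$ facets contain an edge of $\Sigma$, and exactly $d$ of them contain a given vertex $f$. This gives $|\cX(f)|=k(f)$. The sets $\cX(f)$ are disjoint, which gives \eqref{eq.sumk}.

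\emph{Lemma~\ref{lem.twocells}.} Suppose that $U_p=U_C$, so that $V_p\ne V_C$. For $w\in C$, Lemma~\ref{lem.edge}(a) shows that $\cZ_p\cap\cZ_w$ has a second element besides $U_C$. It must belong to $\cY_p\cap\cY_w$. The sets $\cY_w$, $w\in C$, are disjoint, so $k(p)\ge|C|$. The case $V_p=V_C$ is symmetric.

\subsection{Proof of Lemma~\ref{lem.class}}
\label{app.class}

Let $F\in\cX(v)$ define the class $K$, and let $f\in K$. Then $F$ is the unique facet that contains $v$ and $z_f$ but not $f$. Hence $z_f\notin H_f$. On the other hand, $z_f\in H_{f'}$ for every $f'\in\Sigma\setminus\{v,f\}$, because the only facet through $vf$ that misses $z_f$ contains all of $\Sigma$. In particular, the vertices $z_f$, $f\in K$, are distinct.

Let $f\in K\setminus\{u\}$, and let $E$ be the $3$-face spanned by the edge $vu$ and its apexes $f$ and $z_u$. This face lies in $G$ and meets $\Sigma$ in the triangle $vuf$. Its second triangle at the edge $vf$ is therefore $vfz_f$. Now $F\cap E$ is a proper face of $E$ that contains $v$, $z_u$, and $z_f$, so it is a triangle. Thus $z_f$ is an apex of the edge $vz_u$.

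For each of these apexes, the facet that contains $v$ and $z_f$ but not $z_u$ is $H_u$. The facet that contains $z_u$ and $z_f$ but not $v$ has at most $k(z_u)+1$ possible values. Hence it takes the same value $R$ on a set $K'\subseteq K\setminus\{u\}$ with
\begin{equation}
|K'|\ge\frac{|K|-1}{k(z_u)+1}.
\end{equation}
By Lemma~\ref{lem.edge}(c), the vertices $v$ and $z_f$, $f\in K'\cup\{u\}$, form a simplex face $\Sigma'$. The facet $R$ meets it in $\Sigma'\setminus\{v\}$.

Let $y$ be a vertex of $\Sigma\cap R$, and let $f\in(K'\cup\{u\})\setminus\{y\}$. Both $y$ and $z_f$ are apexes of $vf$, and both lie in $R$. By Lemma~\ref{lem.edge}(a), they lie in a second facet $R_f\ne R$ that does not contain the edge $vf$. We have $v\notin R_f$, since otherwise $R_f=F$, which misses $y$. The facets $R_f$ are also distinct. Indeed, a common value would contain an edge of $\Sigma'$ but not $v$, so it would equal $R$ by Lemma~\ref{lem.simplex}.

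Counting $R$ as well, at least $|K'|+1$ facets contain $y$ but not $v$. Their number is $k(y)+1$, so $k(y)\ge|K'|$.

\subsection{Proof of Lemma~\ref{lem.miss}}
\label{app.miss}

Let $\phi(c)$ be the supremum of the dimensions of admissible polytopes that are not simplices and have a vertex lying outside at most $c$ facets. Set $\phi(c)=0$ if there are none. If a vertex lies outside only one facet, then all of its neighbors are simple, and two of them are adjacent. Hence $\phi(1)=0$. We show that
\begin{equation}\label{eq.phi}
\phi(c)\le1+c(c-1)\max\{\phi(c-1),c\},\qquad c\ge2 .
\end{equation}
This gives the bounds $5$, $31$, $373$, and $7461$ for $c=2,3,4,5$, which proves the lemma.

Suppose that $P$ is not a simplex and that $v$ lies outside at most $c$ facets. Let $\Sigma\ni v$ be a simplex face of dimension at least two. The facet $H_v$ and the members of $\cX(f)$, $f\ne v$, all miss $v$. At most one vertex of $\Sigma$ is simple. Therefore
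\begin{equation}\label{eq.small}
\dim\Sigma\le c .
\end{equation}

Fix an edge $uv$. By \eqref{eq.small}, each of its cells has at most $c-1$ apexes. The facets $U_w$ miss $v$, so they take a common value $U$ on a set $B$ of at least $n/c$ apexes. If $|B|\le c-1$, then $d$ satisfies the bound in \eqref{eq.phi}. Otherwise, fix $w_0\in B$. By Lemma~\ref{lem.twocells}, each member of $B$ outside the cell of $w_0$ lies in a facet of $\cY_{w_0}$, and $|\cY_{w_0}|\le c-1$. Hence some $Y\in\cY_{w_0}$ contains a set $J\subseteq B$, including $w_0$, with
\begin{equation}
|J|\ge1+\frac{|B|-(c-1)}{c-1}\ge\frac{n}{c(c-1)} .
\end{equation}
It remains to show that $|J|>c$ implies $|J|\le\phi(c-1)$.

The members of $J$ share the facet $Y$, so they lie in distinct cells. Hence the facets $V_w$, $w\in J$, are distinct. By Lemma~\ref{lem.edge}(b), $u$ is simple in $G(J)$, and its neighbors there are $v$ and the members of $J$. In the face $U\cap G(J)$, all neighbors of the simple vertex $u$ lie in $Y$, while $u\notin Y$. Thus this face is the simplex $\{u\}\cup J$.

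Consider $E=V_{w_0}\cap G(J)$. Since $V_{w_0}$ contains the edge $vw_0$, the face $E$ is a facet of $G(J)$ and has dimension $|J|$. It contains $v$, so by \eqref{eq.small} it is not a simplex. Moreover, $E\cap U=\{w_0\}$, so $U$ does not define a facet of $E$. Therefore $v$ lies outside at most $c-1$ facets of $E$, and $|J|\le\phi(c-1)$.

\subsection{Proof of Theorem~\ref{thm.big}}
\label{app.big}

\emph{Step 1: An index on the edges.} Realize each vertex figure $P/v$ as a hyperplane section of the cone of $P$ at $v$. Choose a linear function $\ell$ that takes distinct values on the vertices of $P$ and on the vertices of each $P/v$. For a neighbor $u$ of $v$, let $\operatorname{ind}_v(u)$ be the number of lower neighbors of the corresponding vertex of $P/v$. That vertex is the highest vertex of exactly $\binom{\operatorname{ind}_v(u)}{j}$ faces of $P/v$ of dimension $j$. It lies below the level $\ell(v)$ exactly when $\ell(u)<\ell(v)$.

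For an edge $e=uv$ with $\ell(u)<\ell(v)$, put
\begin{equation}
\beta(e)=\operatorname{ind}_v(u),\qquad \alpha(e)=n-\operatorname{ind}_u(v).
\end{equation}
Counting the faces of $P$ by their highest vertex, and then by their lowest vertex, gives
\begin{equation}\label{eq.moments}
f_{j+1}=\sum_e\binom{\beta(e)}{j}=\sum_e\binom{\alpha(e)}{j},\qquad0\le j\le n .
\end{equation}
Hence $\alpha$ and $\beta$ take each value $j$ on the same number $b_j$ of edges. It follows that
\begin{equation}
b_j+b_{n-j}=\sum_v h_j(P/v).
\end{equation}
By (R1), this sequence is symmetric and unimodal. After normalization, it is therefore a mixture of the uniform distributions on the sets $\{j,\ldots,n-j\}$ with $j\le n/2$.

\emph{Step 2: The third moment.} Choose $e$ uniformly at random, and put $x=\beta(e)/n$. Since $3f_2=nf_1$, identity \eqref{eq.moments} gives $\mathbb{E}[x]=1/3$. Define
\begin{equation}
\psi(t)=t^3-t/4,\qquad \tilde\psi(t)=\psi(\min\{t,1-t\}).
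\end{equation}
We have $\psi(\frac12+t)-\psi(\frac12-t)=2t^3+t$, so $\psi\ge\tilde\psi$ on $[0,1]$. The function $\tilde\psi$ is symmetric about $1/2$ and has Lipschitz constant $1/2$. For $0\le c\le1/2$, its average over $[c,1-c]$ is
\begin{align}
&\frac{c^3}{4}+\frac{c^2}{8}-\frac{c}{16}-\frac1{32}\nonumber\\
&\qquad=-\frac1{27}+\frac14\Big(c-\frac16\Big)^2\Big(c+\frac56\Big)\ge-\frac1{27}.
\end{align}
The uniform distributions on $\{j/n,\ldots,1-j/n\}$ and on $[j/n,1-j/n]$ can be coupled within distance $1/n$. By Step~1,
\begin{equation}
\mathbb{E}[\psi(x)]\ge\mathbb{E}[\tilde\psi(x)]\ge-\frac1{27}-\frac1{2n},
\end{equation}
and so $\mathbb{E}[x^3]\ge5/108-1/(2n)$. Since $\beta(\beta-1)(\beta-2)\ge\beta^3-3n\beta$, identity \eqref{eq.moments} yields
\begin{equation}\label{eq.f4}
\frac{f_4}{f_1\binom n3}\ge\frac5{108}-\frac{3}{2n}.
\end{equation}

\emph{Step 3: Counting $4$-simplices.} There are $f_1\binom n3$ pairs consisting of an edge and a $4$-face $G$ containing it. The left-hand side of \eqref{eq.f4} is the average of $1/f_1(G)$ over these pairs. A $4$-simplex has $10$ edges. By (R2) and (R3), every other $4$-face has at least $26$ edges. Let $\tau$ be the fraction of pairs in which $G$ is a simplex. Then
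\begin{equation}
\frac{\tau}{10}+\frac{1-\tau}{26}\ge\frac5{108}-\frac3{2n},
\end{equation}
so $\tau\ge55/432-25/n$.

Let $s$ be the largest size of a cell of any edge. By Lemma~\ref{lem.edge}(c),
\begin{equation}
\tau\le\frac{(s-1)(s-2)}{(n-1)(n-2)}\le\frac{s^2}{n^2}.
\end{equation}
For $n\ge10^4$, we have $55/432-25/n>0.35^2$. Hence $s\ge0.35n$, and the corresponding simplex has dimension $s+1\ge0.35d$.

\subsection{Proof of Proposition~\ref{prop.five}}
\label{app.five}

By Theorem~\ref{thm.big}, there is a maximal simplex face $\Sigma$ with $|\Sigma|\ge0.35n+2$. Suppose that at most four of its vertices have excess one. At most one of its vertices is simple, so
\begin{equation}\label{eq.six}
\sum_{f\in\Sigma}\max\{2-k(f),0\}\le6 .
\end{equation}
Since $N\le2n+4$, the right-hand side of \eqref{eq.sumk} is at most $n+2$. By \eqref{eq.count}, we also have $|\cY|\le n+2$ for every edge. We find an edge that violates the latter bound.

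\emph{Step 1: Choice of the edge.} Let $L=\{f\in\Sigma:k(f)\le2\}$. By \eqref{eq.sumk} and \eqref{eq.six}, $n+2\ge3|\Sigma|-|L|-6$. Thus
\begin{equation}
|L|\ge0.05n-2\ge n/25+1 .
\end{equation}
Fix $v\in L$. At most $n$ faces $G$ have $\Sigma$ as a facet, and each defines at most $k(v)\le2$ classes. Call a pair $(f,G)$ \emph{thin} if $f$ belongs to a class for $G$ with at most $2600$ elements. There are at most $5200n$ thin pairs. Hence some $u\in L\setminus\{v\}$ occurs in at most $130000$ of them.

We work with the edge $uv$. It has at most nine cells, one of which is $C_1=\Sigma\setminus\{u,v\}$. Each apex $p\notin C_1$ equals $z_u$ for the face $G=G(C_1\cup\{p\})$. We call $p$ thin if $(u,G)$ is thin.

\emph{Step 2: Discarding apexes.} Call an apex \emph{light} if its excess is at most $50$. By \eqref{eq.sumk}, each cell has at most $(n+2)/51\le n/50$ apexes that are not light. Call a cell \emph{main} if it has more than $50$ apexes, at least one of which is light. The cell $C_1$ is main. By Lemma~\ref{lem.twocells}, distinct main cells have distinct facets $U_C$ and distinct facets $V_C$. Hence there are at most two further main cells, which we denote by $C_2$ and $C_3$.

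Let $W$ be the set of light apexes in $C_1$. Let $W'$ be the set of light apexes in the other main cells that are not thin. Then
\begin{equation}\label{eq.W}
|W|\ge0.33n,\qquad |W|+|W'|\ge0.82n-130400 .
\end{equation}
Here we have discarded at most $9n/50$ apexes that are not light, at most $400$ light apexes in cells that are not main, and at most $130000$ thin apexes.

Let $p\in W'$. The facet $V_p$ contains $v$, misses $u$, and differs from $V_{C_1}=H_u$. By Lemma~\ref{lem.simplex}, it belongs to $\cX(v)$. The class that it defines contains $u$ and has more than $2600$ elements. Since $2600/51>50$, Lemma~\ref{lem.class} gives a facet $R_p\in\cY_p$ that contains no vertex of $W$.

\emph{Step 3: Coincidences among the facets $R_p$.} If $R_p=R_{p'}$ with $p\ne p'$, then $p$ and $p'$ lie in different cells, say $p\in C_2$ and $p'\in C_3$. The pairs $\{p,p'\}$ of this kind are mutually disjoint. By Lemma~\ref{lem.edge}(a), each such pair has exactly one further facet $S\in\cY_p\cap\cY_{p'}$. By disjointness within cells, these further facets differ from one another and from all $R_q$, $q\in W'$.

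If $S$ contains a vertex $w\in W$, we assign the pair to $w$. Let $\mu(w)$ be the number of pairs assigned to $w$. Then at least $|W'|-\sum_{w\in W}\mu(w)$ members of $\cY$ avoid $W$. Therefore
\begin{equation}\label{eq.Y}
|\cY|\ge|W'|+\sum_{w\in W}\big(k(w)-\mu(w)\big).
\end{equation}

We claim that $k(w)\ge\mu(w)+2$ whenever $\mu(w)\ge1$. Let $\{p,p'\}$ be assigned to $w$. By Lemma~\ref{lem.edge}(a), both $\cY_w\cap\cY_p$ and $\cY_w\cap\cY_{p'}$ have two elements. These two sets differ, since otherwise $p$ and $p'$ would share them as well as $R_p$. Thus $k(w)\ge3$, which settles the case $\mu(w)=1$. For the different $p\in C_2$, the sets $\cY_w\cap\cY_p$ are disjoint. Thus $k(w)\ge2\mu(w)$, which settles the case $\mu(w)\ge2$.

Combining the claim with \eqref{eq.six}, \eqref{eq.W}, and \eqref{eq.Y}, we obtain
\begin{equation}
|\cY|\ge|W'|+2|W|-6\ge1.15n-130406 .
\end{equation}
For $n\ge10^6$, this exceeds $n+2$, which is a contradiction.

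\subsection{Proof of Proposition~\ref{prop.regular}}
\label{app.regular}

Let $\Sigma$ be the given maximal simplex face, and fix five of its vertices of excess one. Call one of them \emph{exceptional} if it is simple in some face that has $\Sigma$ as a facet.

Suppose that two of the five, $u$ and $v$, are exceptional, and put $C=\Sigma\setminus\{u,v\}$. By Lemma~\ref{lem.edge}(b), the edge $uv$ has apexes $p,p'\notin C$ with $U_p=U_C$ and $V_{p'}=V_C$. They are distinct because $C$ is a cell. For each of the other three vertices $w$, Lemma~\ref{lem.twocells} shows that the single facet in $\cY_w$ contains both $p$ and $p'$. Then $|\cZ_p\cap\cZ_{p'}|\ge3$, contrary to Lemma~\ref{lem.edge}(a).

We can therefore choose two of the five, again called $u$ and $v$, that are not exceptional. Every apex $p$ outside $C=\Sigma\setminus\{u,v\}$ then satisfies $U_p\ne U_C$ and $V_p\ne V_C$. Since $k(u)=k(v)=1$, only one value remains for each of $U_p$ and $V_p$. These apexes thus form a single cell, which is nonempty because $P\ne\Sigma$.

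\subsection{Proof of Proposition~\ref{prop.exact}}
\label{app.exact}

Name the cells so that $|C|\ge n/2$, and put $\Sigma=G(C)$. By \eqref{eq.count}, $|\cY|=N-n-4\le n$.

\emph{Step 1: A weighted count.} Each member of $\cY$ contains at most one apex from each cell. Let each member that contains an apex distribute a unit weight equally among its apexes, and let $\omega(w)$ be the weight received by $w$. Then
\begin{equation}\label{eq.weight}
\sum_w\omega(w)\le|\cY|\le n,\qquad \omega(w)\ge k(w)/2 .
\end{equation}
By Lemma~\ref{lem.edge}(a), two apexes in different cells share two members of $\cY$ if they are adjacent, and none otherwise. Hence an apex of excess one shares none, and $\omega(w)\ge1$ for every apex that is not simple. Each cell has at most one simple apex. It follows from \eqref{eq.weight} that $\omega(w)\le3$ and $k(w)\le6$ for every apex $w$.

Let $p\in C'$ and $G=G(C\cup\{p\})$. The vertex $v$ is not simple in $G$. For every $f\in\Sigma\setminus\{v\}$, Lemma~\ref{lem.edge}(b) applied to $vf$ therefore shows that the facet containing $v$ and $z_f$ but not $f$ differs from $H_f$. It must be the single member of $\cX(v)$. Thus $\Sigma\setminus\{v\}$ is one class. Since $(n/2)/7>6$, Lemma~\ref{lem.class} gives a facet in $\cY_p$ that is disjoint from $\Sigma$.

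Consequently, $\omega(p)$ is at least one plus the number of neighbors of $p$ in $C$. Let $a$ be the number of adjacent pairs in $C\times C'$, and let $\sigma\le1$ be the number of simple apexes in $C$. Then \eqref{eq.weight} gives
\begin{equation}\label{eq.a}
n-\sigma+a\le|\cY|\le n .
\end{equation}
In particular, $a\le1$.

\emph{Step 2: Excluding bipyramids.} Let $w\in C$, $p\in C'$, and $E=G(\{w,p\})$. A vertex of excess $k$ has degree at most $k+3$ in any $3$-face. By Lemma~\ref{lem.edge}(b), both $u$ and $v$ therefore have degree four in $E$. Write their neighbors in cyclic order as $v,w,y,p$ and $u,w,z,p$, respectively.

Suppose that $w$ or $p$ has degree three in $E$. Then $y=z$, and both $w$ and $p$ have degree three. The vertex $y$ lies in the four facets $U_C,V_C,U_{C'},V_{C'}$ and in the $n-2$ facets that contain $E$.

Now consider the edge $wu$. It has the cell $\Sigma\setminus\{w,u\}$, which contains $v$, and it has the apex $y$ outside this cell. Since $w$ is simple in $E$, Lemmas~\ref{lem.edge}(b) and~\ref{lem.twocells} show that $y$ lies in a member of $\cX(q)=\cY_q$ for every $q\in C\setminus\{w\}$. The same argument at the edge $pu$ applies to every $q\in C'\setminus\{p\}$. As $a\le1$, this gives at least $n-3$ distinct members of $\cY$ that contain $y$.

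In total, $y$ lies in at least $2n-1$ of the at most $2n+4$ facets. This contradicts Lemma~\ref{lem.miss}. Hence $w$ and $p$ have degree at least four in $E$.

\emph{Step 3: Equality.} By Step~2, no apex is simple. Then \eqref{eq.a} gives $a=0$ and $|\cY|=n$, so $N=2d+2$. The $n$ sets $\cY_w$ are nonempty and pairwise disjoint, so they are singletons that cover $\cY$. In particular, all apexes have excess one.

It follows that $w$ and $p$ have degree exactly four in $E$. The eight triangles $uvw$, $uvp$, $uwy$, $upy$, $vwz$, $vpz$, $wyz$, and $pyz$ are thus faces of $E$, and $E$ is an octahedron.

\subsection{Proof of Proposition~\ref{prop.hyper}}
\label{app.hyper}

Let $uv$ be a regular edge with cells $C$ and $C'$. By Proposition~\ref{prop.exact}, the facets of $P$ split into the $d+1$ pairs
\begin{equation}
\{U_C,V_{C'}\},\quad\{U_{C'},V_C\},\quad\{T_w,Y_w\}\ \ (w\in C\cup C').
\end{equation}
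They also split into two \emph{sides}, namely
\begin{equation}
\mathcal{S}=\{U_C,V_C\}\cup\{T_w:w\in C\}\cup\{Y_p:p\in C'\}
\end{equation}
and its complement. Each pair has one member on each side. Both partitions are unchanged if we exchange $u$ with $v$ or $C$ with $C'$.

\emph{Step 1: All edges are regular and give the same partitions.} By symmetry, it is enough first to treat the edge $wv$ for $w\in C$. Both of its endpoints have excess one. One of its cells is $D=(C\setminus\{w\})\cup\{u\}$. For each $p\in C'$, it has a further apex $z_p$ in the octahedron $G(\{w,p\})$, and these account for all remaining apexes. Neither $w$ nor $v$ is simple in that octahedron. By Lemma~\ref{lem.edge}(b), the $z_p$ form a second cell $D'$, and $wv$ is regular.

We mark the facets associated with $wv$ by a tilde, with $w$ in the role of $u$. Reading off the incidences in $G(C)$ and in the octahedra gives
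\begin{align*}
(\tilde U_D,\tilde V_{D'})&=(U_C,V_{C'}),\\
(\tilde V_D,\tilde U_{D'})&=(T_w,Y_w),\\
(\tilde T_u,\tilde Y_u)&=(V_C,U_{C'}),\\
(\tilde T_q,\tilde Y_q)&=(T_q,Y_q), && q\in C\setminus\{w\},\\
(\tilde T_{z_p},\tilde Y_{z_p})&=(T_p,Y_p), && p\in C'.
\end{align*}
For the last line, note that $T_p$ meets the octahedron in the triangle $uvw$, and that $Y_p$ meets it in the opposite triangle, which contains $z_p$. Hence $wv$ defines the same pairs and the same sides as $uv$.

The graph of $P$ and the graphs of its vertex figures are connected. Repeating the argument therefore shows that every edge is regular and defines the same two partitions.

\emph{Step 2: Labeling the vertices.} The vertex $v$ lies in $V_C$, $V_{C'}$, and all the $T_w$, that is, in exactly one facet of each pair. By Step~1, the same holds for every vertex. Label each vertex $x$ by the set $S(x)$ of pairs whose member in $\mathcal{S}$ contains $x$. Distinct vertices have distinct labels.

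The set $S(u)$ is obtained from $S(v)$ by removing $\{U_{C'},V_C\}$ and adding $\{U_C,V_{C'}\}$. Thus the labels of adjacent vertices always differ by a single exchange. All labels therefore have the same size $r=|C|+1$, and $2\le r\le d-1$.

Each vertex figure is a simple $n$-polytope with $n+2$ facets, so it is a product of two simplices. By Lemma~\ref{lem.edge}(b), their dimensions are the two cell sizes, which are $r-1$ and $d-r$. Each vertex thus has $r(d+1-r)$ neighbors. This is the number of all possible exchanges, so every exchange occurs, and every $r$-element set of pairs is a label. The vertex--facet incidences of $P$ are therefore those of $\Delta_{d,r}$.

\end{document}
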